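\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the sample path large deviations\\
for L\'evy processes and random walks with Weibull increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the extended large deviation principle (LDP) in the $J_1$ topology that Bazhba, Blanchet, Rhee and Zwart established for L\'evy processes with Weibull-type jumps. The scaled path is split at a fixed jump size, and the upper bound follows from two exponential Chebyshev inequalities, one of them for the rate function itself. Both rest on a single moment estimate. The argument does not need the monotonicity assumption of the original theorem, and it also covers random walks and processes with independent coordinates.
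\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of \citet{BBRZ}. That theorem concerns a L\'evy process $X$ without negative jumps whose L\'evy measure satisfies $\nu[x,\infty)=\exp(-L(x)x^\alpha)$, with $0<\alpha<1$ and $L$ slowly varying. It describes the large deviations of the scaled path $\bar X_n(t)=X(nt)/n-t\,\E X(1)$, $t\in[0,1]$.

For sums of random variables with such tails, the theory goes back to \citet{Nagaev69}; see \citet{BB08} and \citet{DDS08} for exact asymptotics. On the logarithmic scale the standard method is to truncate the summands and apply an exponential Chebyshev inequality. Versions of it appear in \citet{Nagaev79}, \citet{GRR14}, \citet{BKLP} and \citet{BMP}. Sums of random vectors have recently been treated by \citet{GPT26}.

At the level of paths, \citet{Gantert98} proved an LDP in the $L_1$ topology, and \citet{Borovkov22} derived a local LDP for random walks from results in \citet{BB08}. In the $J_1$ topology, \citet{BBRZ} showed that the usual LDP fails, but that an extended LDP in the sense of \citet{BM10} holds: for measurable $A$,
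\begin{equation}\label{eq:eldp}
-\inf_{A^\circ} I
\le \liminf_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{a_n}
\le \limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{a_n}
\le -\lim_{\epsilon\downarrow0}\inf_{A^\epsilon} I .
\end{equation}
Here $a_n=L(n)n^\alpha$, $A^\circ$ is the interior of $A$, and $A^\epsilon$ is its $\epsilon$-neighborhood. The function $I$ adds up the $\alpha$th powers of the jumps of a non-decreasing pure jump path, and is infinite on other paths.

Their proof, the only one we know of, isolates the $k$ largest jumps. It establishes an LDP for these order statistics through Bryc's inverse Varadhan lemma, and carries it to path space along a discontinuous map. The remainder, whose increments are dependent, is handled with a refinement of a bound of \citet{JM03} and the inequalities of Bennett and Etemadi. An approximation theorem for extended LDPs then lets $k\to\infty$. These steps fill Sections 5.1--5.5 of that paper (we use the numbering of the arXiv version). \citet{SuRhee} also work with the $k$ largest jumps in the lognormal case.

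Our proof starts from the observation that no LDP for an approximating process is needed. If $\bar X_n=J+R$ is any decomposition and $I\ge r$ on $A^\epsilon$, then
\begin{equation}\label{eq:idea}
\P(\bar X_n\in A)\le \P\big(I(J)\ge r\big)+\P\big(\|R\|_\infty>\epsilon\big),
\end{equation}
and only the tails of two real random variables remain. We let $J$ collect the jumps of $\bar X_n$ larger than a fixed $\delta$. Then $I(J)$ is a sum over the points of a Poisson process, and $R$ is a L\'evy process with bounded jumps. Once the terms of $I(J)$ are capped, both exponential moments are explicit, and one integral (Lemma~\ref{lem:moment}) controls them. Moreover, $J$ and $R$ are independent, so the lower bound reduces to a Poisson probability. The outside results used are the L\'evy--It\^o decomposition with its exponential formulas, Doob's inequality, and basic properties of slowly varying functions.

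The individual devices have precedents. Inequality \eqref{eq:idea}, followed by an exponential moment of the rate function, is how \citet[Chapter~3]{FW98} treat Brownian motion, with a polygonal approximation as $J$. Cutting the jumps at a fixed fraction of the scale is customary for regularly varying tails; see \citet{HLMS05}. Our estimate for $R$ is the truncation argument mentioned above, in a form close to that of \citet{BMP}, who also bound an exponentially weighted second moment. Prescribing the big jumps is the usual route to a lower bound, and the reduction to finitely many jumps is as in \citet[Lemma~2.2]{BBRZ}. What we add is their combination into a proof of \eqref{eq:eldp} that avoids order statistics and intermediate LDPs, and needs no monotonicity condition on $L$.

Section~\ref{sec:ldp} states the theorem, deduces it from three lemmas, and records its versions for random walks and for several dimensions. Section~\ref{sec:implications} derives the full LDP in the $M_1'$ topology. Section~\ref{sec:proofs} contains the remaining proofs. The whole proof of the main theorem is in Section~\ref{sec:levy} and Sections~\ref{sec:lsc}--\ref{sec:lower}.

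\section{Sample path LDPs}\label{sec:ldp}

We first fix notation. Let $\D$ be the space of real c\`adl\`ag functions on $[0,1]$, with the metric
\[
d_{J_1}(\xi,\zeta)\triangleq\inf_\lambda\,\max\big\{\|\xi\circ\lambda-\zeta\|_\infty,\ \|\lambda-\mathrm{id}\|_\infty\big\}\le\|\xi-\zeta\|_\infty ,
\]
where $\lambda$ runs over the increasing homeomorphisms of $[0,1]$. For a subset $A$ of a metric space, $A^\epsilon$ is the set of points within distance $\epsilon$ of some point of $A$. A sequence of random elements satisfies the \emph{extended LDP} with speed $a_n$ and rate function $I$ if $I$ is non-negative and lower semi-continuous and the bounds \eqref{eq:eldp} hold for every measurable $A$.

\subsection{Extended LDP for L\'evy processes}\label{sec:levy}

We make one assumption.
\begin{itemize}
\item[A1.] $X$ is a real L\'evy process whose L\'evy measure $\nu$ is concentrated on $(0,\infty)$, and $q(x)\triangleq-\log\nu[x,\infty)$ equals $L(x)x^\alpha$ for large $x$, where $\alpha\in(0,1)$ and $L$ is slowly varying.
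\end{itemize}
Put $a_n\triangleq L(n)n^\alpha$. Regular variation gives
\begin{equation}\label{eq:rv}
q(nx)/a_n\to x^\alpha\quad(x>0),\qquad a_n/\log n\to\infty,\qquad a_n/n\to0 .
\end{equation}
In particular $\int_{x\ge1}x\,\nu(dx)<\infty$, so $\bar X_n(t)\triangleq X(nt)/n-t\,\E X(1)$ is well defined. Let $\D_{\leqslant\infty}$ be the set of paths
\begin{equation}\label{eq:purejump}
\xi=\sum_{i\ge1}x_i\I_{[u_i,1]},\qquad x_i\ge0,\quad \sum_i x_i<\infty,\quad u_i\in(0,1)\text{ distinct}.
\end{equation}
Set $I(\xi)\triangleq\sum_i x_i^\alpha$ for such $\xi$, and $I(\xi)\triangleq\infty$ for $\xi\notin\D_{\leqslant\infty}$.

\begin{theorem}\label{thm:main}
Under A1, $\bar X_n$ satisfies the extended LDP in $(\D,d_{J_1})$ with speed $a_n$ and rate function $I$.
\end{theorem}

\begin{remark}
This is Theorem~2.1 of \citet{BBRZ} without their assumption A2, which asks that $q(x)/x$ be eventually non-increasing. That assumption fails whenever $\nu$ has arbitrarily large atoms, for example when the jumps are integer-valued.
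\end{remark}

By the L\'evy--It\^o decomposition \citep[Theorem~19.2]{Sato},
\[
X(t)-t\,\E X(1)=\sigma B(t)+\int_{x>0}x\,\big[N([0,t]\times dx)-t\nu(dx)\big],
\]
where $\sigma\ge0$, $B$ is a standard Brownian motion, and $N$ is an independent Poisson random measure with mean measure $dt\,\nu(dx)$. For $\delta\in(0,1)$ define
\[
\bar J_n^\delta(t)\triangleq\frac1n\int_{x>n\delta}x\,N([0,nt]\times dx),
\qquad
\bar R_n^\delta\triangleq\bar X_n-\bar J_n^\delta .
\]
These processes involve disjoint parts of $N$, so they are independent. Almost surely $\bar J_n^\delta$ is a step function in $\D_{\leqslant\infty}$. Both processes are estimated with the function
\[
h(y)\triangleq\min\big\{\delta^{\alpha-1}y,\ y^\alpha,\ \delta^{-\alpha}\big\},\qquad y\ge0,
\]
which is linear on $[0,\delta]$, equals $y^\alpha$ on $[\delta,1/\delta]$, and is constant afterwards. The linear part serves $\bar R_n^\delta$ and the rest serves $\bar J_n^\delta$. The following lemmas are proved in Section~\ref{sec:proofs}; the first is used only to obtain the second.

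\begin{lemma}\label{lem:moment}
For $\delta,\theta\in(0,1)$ there is $K<\infty$ such that, for all large $n$,
\[
\int_{x>0}x^2e^{\theta a_nh(x/n)}\,\nu(dx)\le K .
\]
\end{lemma}

\begin{lemma}\label{lem:tails}
For $\delta\in(0,1)$, $0<r\le\delta^{-\alpha}$ and $\epsilon>0$,
\begin{align}
\limsup_{n\to\infty}\frac1{a_n}\log\P\big(I(\bar J_n^\delta)\ge r\big)&\le-r,\label{eq:big}\\
\limsup_{n\to\infty}\frac1{a_n}\log\P\big(\|\bar R_n^\delta\|_\infty>\epsilon\big)&\le-\epsilon\delta^{\alpha-1}.\label{eq:small}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:lower}
If $\xi\in\D_{\leqslant\infty}$ has $k<\infty$ jumps, then for all sufficiently small $\delta>0$,
\[
\liminf_{n\to\infty}\frac1{a_n}\log\P\big(d_{J_1}(\bar J_n^\delta,\xi)\le k\delta\big)\ge-I(\xi).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lower semi-continuity of $I$ is checked in Section~\ref{sec:lsc}.

For the upper bound, let $0<r<\lim_{\epsilon\downarrow0}\inf_{A^\epsilon}I$; if the limit is zero there is nothing to prove. Choose $\epsilon>0$ such that $I\ge r$ on $A^\epsilon$, and then $\delta\in(0,1)$ so small that $\delta^{-\alpha}\ge r$ and $\epsilon\delta^{\alpha-1}\ge r$. If $\bar X_n\in A$ and $\|\bar R_n^\delta\|_\infty\le\epsilon$, then $\bar J_n^\delta\in A^\epsilon$. Hence
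\[
\P(\bar X_n\in A)\le\P\big(I(\bar J_n^\delta)\ge r\big)+\P\big(\|\bar R_n^\delta\|_\infty>\epsilon\big)\le e^{-(r+o(1))a_n}
\]
by Lemma~\ref{lem:tails}. Now let $r$ increase to the limit.

For the lower bound, let $\xi\in A^\circ$ with $I(\xi)<\infty$. The partial sums of \eqref{eq:purejump} converge uniformly to $\xi$ and have no larger value of $I$, so we may assume that $\xi$ has $k<\infty$ jumps. For small $\delta$, the closed ball of radius $(k+1)\delta$ around $\xi$ lies in $A$. By independence,
\[
\P(\bar X_n\in A)\ge\P\big(d_{J_1}(\bar J_n^\delta,\xi)\le k\delta\big)\,\P\big(\|\bar R_n^\delta\|_\infty\le\delta\big).
\]
The last factor tends to $1$ by \eqref{eq:small}, so Lemma~\ref{lem:lower} gives $\liminf_n a_n^{-1}\log\P(\bar X_n\in A)\ge-I(\xi)$.
\end{proof}

\subsection{Extended LDP for random walks}

Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ and non-negative, with $\P(Z\ge x)=\exp(-L(x)x^\alpha)$ for large $x$ and $L,\alpha$ as in A1. Put $\bar S_n(t)\triangleq\frac1n\sum_{j\le nt}(Z_j-\E Z)$. Define $\tilde I$ in the same way as $I$, but with $u_i\in(0,1]$ in \eqref{eq:purejump}. The argument above also yields Theorem~2.2 of \citet{BBRZ}, again without A2. The changes are given in Section~\ref{sec:extensions}.

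\begin{theorem}\label{thm:rw}
$\bar S_n$ satisfies the extended LDP in $(\D,d_{J_1})$ with speed $a_n$ and rate function $\tilde I$.
\end{theorem}

\subsection{Processes with independent coordinates}

Give $\D^d$ the metric $\max_{l\le d}d_{J_1}(\xi_l,\zeta_l)$. The following result corresponds to Theorems~2.3 and~2.4 of \citet{BBRZ}, and is also proved in Section~\ref{sec:extensions}.

\begin{theorem}\label{thm:multi}
Let $X^{(1)},\dots,X^{(d)}$ be independent and satisfy A1 with the same $L$ and $\alpha$. Then $(\bar X_n^{(1)},\dots,\bar X_n^{(d)})$ satisfies the extended LDP in $\D^d$ with speed $a_n$ and rate function $\sum_lI(\xi_l)$. The same holds for independent random walks as in Theorem~\ref{thm:rw}, with $\tilde I$ in place of $I$.
\end{theorem}

\section{An implication: the LDP in the $M_1'$ topology}\label{sec:implications}

\citet[Corollary~3.2]{BBRZ} deduce a full LDP in a weaker topology from the compactness of level sets, which they prove in their appendix. We follow their deduction, with a shorter compactness argument. Nothing in this section is used elsewhere.

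With the convention $\xi(0-)=0$, the completed graph of $\xi\in\D$ consists of the points $(t,z)$ with $t\in[0,1]$ and $z$ between $\xi(t-)$ and $\xi(t)$. A parametrization traces this curve continuously and in order, from $(0,0)$ to $(1,\xi(1))$. Let $d_{M_1'}(\xi,\zeta)$ be the infimum of the uniform distance between parametrizations of the two graphs, with the maximum norm on the plane. This is a metric for the $M_1'$ topology of \citet{PW97}, and $d_{M_1'}\le d_{J_1}$; see \citet[Section~12.3]{Whitt02} and \citet[Section~2]{SuRhee}. Define $I_{M_1'}$ in the same way as $I$, but with $u_i\in[0,1]$ in \eqref{eq:purejump}. Then $I_{M_1'}\le\tilde I\le I$.

\begin{corollary}
In $(\D,d_{M_1'})$ the level sets of $I_{M_1'}$ are compact, and both $\bar X_n$ and $\bar S_n$ satisfy the full LDP with speed $a_n$ and rate function $I_{M_1'}$.
\end{corollary}

\begin{proof}
We claim that for $x_i\ge0$ and $u_i,v_i\in[0,1]$, the paths $\xi=\sum_{i\le k}x_i\I_{[u_i,1]}$ and $\zeta=\sum_{i\le k}x_i\I_{[v_i,1]}$ satisfy
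\begin{equation}\label{eq:shift}
d_{M_1'}(\xi,\zeta)\le\gamma\triangleq\max_{i\le k}|u_i-v_i| .
\end{equation}
As in the classical description of the L\'evy metric, parametrize both graphs by the sum of the two coordinates, which ranges over the same interval for both. Let $(t,z)$ and $(t',z')$ be corresponding points, so that $t+z=t'+z'$. If $t'>t+\gamma$, then $z\le\xi(t)\le\zeta(t'-)\le z'$, a contradiction. By symmetry $|z-z'|=|t-t'|\le\gamma$, which proves \eqref{eq:shift}.

For $r\ge0$, let $C$ be the set of sequences $(x_i,u_i)_{i\ge1}$ with $x_1\ge x_2\ge\dots\ge0$, $\sum_ix_i^\alpha\le r$ and $u_i\in[0,1]$. It is compact in the product topology. On $C$ we have $x_i\le(r/i)^{1/\alpha}$, so the series $T(x,u)\triangleq\sum_ix_i\I_{[u_i,1]}$ converges in the supremum norm, uniformly over $C$. Its partial sums are $M_1'$-continuous by \eqref{eq:shift} and $d_{M_1'}\le\|\cdot\|_\infty$. Hence $T(C)$ is compact. Since $x\mapsto x^\alpha$ is subadditive, $T(C)=\{I_{M_1'}\le r\}$.

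If $F$ is $M_1'$-closed and $0\le r<\inf_FI_{M_1'}$, then $F$ is at positive distance from $T(C)$. So $I_{M_1'}>r$ on the $J_1$-neighborhood $F^\epsilon$ for small $\epsilon$, and Theorems~\ref{thm:main} and~\ref{thm:rw} give the upper bound. If $G$ is $M_1'$-open, it is $J_1$-open. Given $\xi\in G$ with $I_{M_1'}(\xi)<\infty$, keep a large finite number of its jumps and move any jump at $0$ or $1$ slightly inwards. By \eqref{eq:shift} this yields $\zeta\in G$ with $I(\zeta)\le I_{M_1'}(\xi)$, and the same theorems give the lower bound.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Lower semi-continuity of $I$}\label{sec:lsc}

Let $d_{J_1}(\xi_j,\xi)\to0$ and $I(\xi_j)\le r<\infty$. Time changes do not affect $I$, so we may assume that $\|\xi_j-\xi\|_\infty\to0$. Write $\Delta\xi(t)=\xi(t)-\xi(t-)$ for $t\in(0,1]$. Then $|\Delta\xi_j-\Delta\xi|\le2\|\xi_j-\xi\|_\infty$. Hence $\Delta\xi\ge0$, $\Delta\xi(1)=0$, and $\sum_t\Delta\xi(t)^\alpha\le r$ by Fatou's lemma. Moreover,
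\[
\sum_t|\Delta\xi_j(t)-\Delta\xi(t)|
\le\big(2\|\xi_j-\xi\|_\infty\big)^{1-\alpha}\sum_t\big(\Delta\xi_j(t)^\alpha+\Delta\xi(t)^\alpha\big)\to0,
\]
because the last sum is at most $2r$. The identity $\xi_j(t)=\sum_{0<u\le t}\Delta\xi_j(u)$ therefore passes to the limit. Thus $\xi\in\D_{\leqslant\infty}$ and $I(\xi)\le r$. \qed

\subsection{Proof of Lemma~\ref{lem:moment}}

Choose $0<\eta<\min\{\alpha,1-\alpha\}$ so small that $\rho\triangleq\theta(1+\eta)\delta^{-\eta}<1$. Potter's bound \citep[Theorem~1.5.6]{BGT} provides an integer $x_0$ such that
\[
L(n)/L(x)\le(1+\eta)\max\{(x/n)^\eta,(x/n)^{-\eta}\}\qquad(x,n\ge x_0).
\]
We take $x_0$ large enough that $q(x)=L(x)x^\alpha$ for $x\ge x_0$. Inspection of the ranges $y\le\delta$, $\delta\le y\le1/\delta$ and $y\ge1/\delta$ shows that $h(y)\le\delta^{-\eta}y^\alpha\min\{y^\eta,y^{-\eta}\}$. Multiplying these two inequalities, with $y=x/n$, gives
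\[
\theta a_nh(x/n)\le\rho\,q(x)\qquad(x,n\ge x_0).
\]
Since $h$ is non-decreasing and $\nu[j,j+1)\le e^{-q(j)}$, for $n\ge x_0$ the integral in the lemma is at most
\[
K\triangleq e^{\rho q(x_0)}\int_{x<x_0}x^2\,\nu(dx)+\sum_{j\ge x_0}(j+1)^2e^{\rho q(j+1)-q(j)} .
\]
The first term is finite because $\nu$ is a L\'evy measure. The series converges because $\rho<1$, while $q(j+1)/q(j)\to1$ and $q(j)/\log j\to\infty$ by regular variation. \qed

\subsection{Proof of Lemma~\ref{lem:tails}}\label{sec:tails}

Fix $\theta\in(0,1)$, take $K$ from Lemma~\ref{lem:moment}, and let $n$ be large.

For \eqref{eq:big}, let $y_i>\delta$ be the jump sizes of $\bar J_n^\delta$ and put
\[
H_n\triangleq\sum_ih(y_i)=\sum_i\min\{y_i^\alpha,\delta^{-\alpha}\}\ge\min\{I(\bar J_n^\delta),\delta^{-\alpha}\}.
\]
The exponential formula for Poisson sums \citep[Section~3.2]{Kingman} gives
\begin{equation}\label{eq:mgf-big}
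\log\E e^{\theta a_nH_n}=n\int_{x>n\delta}\big(e^{\theta a_nh(x/n)}-1\big)\,\nu(dx)\le\frac{nK}{(n\delta)^2}\to0 .
\end{equation}
As $r\le\delta^{-\alpha}$, Markov's inequality yields $\P(I(\bar J_n^\delta)\ge r)\le\P(H_n\ge r)\le e^{-\theta ra_n+o(1)}$. Let $\theta\uparrow1$.

For \eqref{eq:small}, write $\bar R_n^\delta(t)=M_n(t)-tm_n$, where $m_n\triangleq\int_{x>n\delta}x\,\nu(dx)\to0$ and $M_n$ is a centered L\'evy process with bounded jumps. Put $s\triangleq\theta\delta^{\alpha-1}a_n/n$, so that $s\to0$ and $sx=\theta a_nh(x/n)$ for $x\le n\delta$. The L\'evy--Khintchine formula for real exponents \citep[Theorem~25.17]{Sato} and the inequality $e^u-1-u\le u^2e^{|u|}$ give
\begin{equation}\label{eq:mgf-small}
\log\E e^{\pm nsM_n(1)}=\frac{n\sigma^2s^2}2+n\int_{x\le n\delta}\big(e^{\pm sx}-1\mp sx\big)\,\nu(dx)\le ns^2(\sigma^2+K).
\end{equation}
By Doob's maximal inequality for the submartingales $e^{\pm nsM_n(t)}$,
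\[
\P\big(\|\bar R_n^\delta\|_\infty>\epsilon\big)
\le\P\big(\|M_n\|_\infty>\epsilon-m_n\big)
\le2\exp\big\{-ns\big(\epsilon-m_n-s(\sigma^2+K)\big)\big\}.
\]
The exponent equals $-\theta\delta^{\alpha-1}(\epsilon+o(1))a_n$. Again let $\theta\uparrow1$. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

Write $\xi=\sum_{i\le k}x_i\I_{[u_i,1]}$ with $x_i>0$ and $0<u_1<\dots<u_k<1$; the case $k=0$ is allowed. Let $\delta\in(0,1)$ be smaller than every $x_i$, and so small that the intervals $[u_i,u_i+\delta]$ are disjoint subsets of $(0,1)$. Let $E_n$ be the event that $\bar J_n^\delta$ has exactly $k$ jumps, the $i$th at a time $t_i\in[u_i,u_i+\delta]$ and with size in $[x_i,x_i+\delta)$. On $E_n$, the piecewise linear time change sending each $u_i$ to $t_i$ shows that $d_{J_1}(\bar J_n^\delta,\xi)\le k\delta$. Since $N$ is a Poisson random measure,
\[
\P(E_n)=e^{-n\nu(n\delta,\infty)}\prod_{i\le k}\Big(n\delta\,\nu[nx_i,nx_i+n\delta)\Big).
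\]
By \eqref{eq:rv} we have $n\nu(n\delta,\infty)\to0$, $\log(n\delta)=o(a_n)$, and
\begin{equation}\label{eq:interval}
\nu[nx_i,nx_i+n\delta)=e^{-q(nx_i)}\big(1-e^{q(nx_i)-q(nx_i+n\delta)}\big)=e^{-(x_i^\alpha+o(1))a_n}.
\end{equation}
Hence $a_n^{-1}\log\P(E_n)\to-\sum_ix_i^\alpha=-I(\xi)$. \qed

\subsection{Proofs of Theorems~\ref{thm:rw} and~\ref{thm:multi}}\label{sec:extensions}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Section~\ref{sec:lsc}, with the condition $\Delta\xi(1)=0$ omitted, shows that $\tilde I$ is lower semi-continuous. Let $\nu$ be the law of $Z$ restricted to $(0,\infty)$. It is a L\'evy measure as in A1, so Lemma~\ref{lem:moment} and \eqref{eq:interval} apply.

For the upper bound, put $Y_j\triangleq Z_j\I_{\{Z_j\le n\delta\}}$ and redefine
\[
\bar J_n^\delta(t)\triangleq\frac1n\sum_{j\le nt}(Z_j-Y_j),\qquad
\bar R_n^\delta\triangleq\bar S_n-\bar J_n^\delta,\qquad
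M_n(t)\triangleq\frac1n\sum_{j\le nt}(Y_j-\E Y_j).
\]
Then $M_n$ is a martingale and $\|\bar R_n^\delta-M_n\|_\infty\le m_n$. For bounded measurable $f$ with $f(0)=0$,
\[
\log\E e^{f(Z_1)+\dots+f(Z_n)}=n\log\Big(1+\int(e^f-1)\,d\nu\Big)\le n\int(e^f-1)\,d\nu .
\]
So \eqref{eq:mgf-big} and \eqref{eq:mgf-small} hold with $\sigma=0$ and with ``$\le$'' in place of ``$=$''. Lemma~\ref{lem:tails} for $\tilde I$, and with it the upper bound, follow as before.

For the lower bound it again suffices to consider $\xi=\sum_{i\le k}x_i\I_{[u_i,1]}\in A^\circ$ with $x_i>0$, where now $0<u_1<\dots<u_k\le1$. Choose $\delta$ such that the closed ball of radius $(k+1)\delta$ around $\xi$ lies in $A$. For large $n$ the indices $j_i\triangleq\lfloor nu_i\rfloor$ are positive and distinct, and $j_i=n$ exactly when $u_i=1$. Put
\[
V_n\triangleq\frac1n\sum_{i\le k}(Z_{j_i}-\E Z)\I_{[j_i/n,1]} .
\]
If $Z_{j_i}/n\in[x_i,x_i+\delta)$ for all $i$ and $n$ is large, then $d_{J_1}(V_n,\xi)\le k\delta$. By \eqref{eq:interval}, this condition has probability $e^{-(\tilde I(\xi)+o(1))a_n}$. The process $\bar S_n-V_n$ is independent of the $Z_{j_i}$, and Kolmogorov's inequality gives $\P(\|\bar S_n-V_n\|_\infty>\delta)\le\E Z^2/(n\delta^2)\to0$. The lower bound follows.
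\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
A sum of lower semi-continuous functions is lower semi-continuous. Balls in $\D^d$ are products of balls, so the lower bound follows from the one-dimensional case and independence. For the upper bound, split every coordinate at the same $\delta$. If $\sum_lI(\bar J_n^{\delta,(l)})\ge r$ and $r\le\delta^{-\alpha}$, then $\sum_lH_n^{(l)}\ge r$. By independence and \eqref{eq:mgf-big}, $\log\E\exp(\theta a_n\sum_lH_n^{(l)})\to0$, so \eqref{eq:big} holds for the sum. A union bound extends \eqref{eq:small} to $\max_l\|\bar R_n^{\delta,(l)}\|_\infty$. We conclude as in the proof of Theorem~\ref{thm:main}. For random walks, use the decomposition of the preceding proof.
\end{proof}

\end{document}
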